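\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_x}

\begin{document}

\begin{center}
{\Large\bf Higher-Order SUSY in Quantum Mechanics\\[1mm]
with Arbitrarily Many Large Energy Shifts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider one-dimensional SUSY of order $N+1$ in which one partner
Hamiltonian has $N$ additional deep levels $-\kappa_j^2$. For one level,
Andrianov, Cannata and Ioffe argued that an infinite shift gives back
standard SUSY up to a sign function. We prove an operator-norm decoupling
theorem that is uniform in the number, spacing and positions of the deep
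states. It covers smooth short-range, steplike and periodic backgrounds.
At low energy the normalized supercharge and the Hamiltonian agree with the
standard ones up to an explicit change of coordinate, with error
$O\big((\sum\kappa_j^{-3})^{1/2}\big)$. The exponent is optimal. For
backgrounds with a limit at infinity we find three exact thresholds. The
sign function suffices if and only if $\sum\kappa_j^{-1}\to0$, the algebra
contracts if and only if $\sum\kappa_j^{-2}\to0$, and a change of
coordinate suffices if and only if $\sum\kappa_j^{-3}\to0$.
\end{abstract}

\section{Introduction}

We begin with the ladder construction of higher-derivative SUSY
\cite{AIS}. Let $W_1$ be real and bounded together with all its
derivatives, and put
\[
q_1^\pm=\mp\partial+W_1,\qquad h^{(1)}=q_1^+q_1^-,\qquad
h=q_1^-q_1^+=-\partial^2+V\ge0 .
\]
Choose $0<\kappa_1<\dots<\kappa_N$, set $\lambda_j=\kappa_j^2$, and glue
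$N$ further first-order systems to $h_0=h$:
\begin{equation}
h_{j-1}+\lambda_j=a_j^\dagger a_j,\qquad h_j+\lambda_j=a_ja_j^\dagger,
\qquad a_j=w_j-\partial .
\end{equation}
The gluing condition is $w_j'+w_j^2=V_{j-1}+\lambda_j$. Its nonsingular
solutions are the logarithmic derivatives of nodeless solutions of
$h_{j-1}\psi=-\lambda_j\psi$. They are bounded with all derivatives.

We use the following standard facts \cite{Crum,Deift}. At an energy outside
the spectrum, let $v^\pm$ be the Weyl solutions, square integrable at
$\mp\infty$, and let $w^\pm$ be their logarithmic derivatives. Below the
spectrum we may take $v^\pm>0$. There $w^+>w^-$, the functions $\pm w^\pm$
increase when the energy is lowered, and every positive solution is
$c_+v^++c_-v^-$ with $c_\pm\ge0$. A step with $c_+c_->0$ adds the level
$-\lambda_j$, and a step with $c_+c_-=0$ is isospectral. In both cases
$a_j$ maps Weyl solutions at other energies to Weyl solutions. Below
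$-\lambda_j$ it reverses the sign of $v^+$ and keeps that of $v^-$.

The general chain which adds all $N$ levels is therefore obtained as
follows. Take Weyl solutions $u_j^\pm$ of $h$ at $-\lambda_j$ with
$u_j^+>0$ and $(-1)^{j-1}u_j^->0$. Their normalizations are arbitrary and
determine the positions of the new states. With $u_j=u_j^++u_j^-$, Crum's
formula reads
\begin{equation}
A\psi\equiv a_N\cdots a_1\psi=\frac{\Wr(\psi,u_1,\dots,u_N)}{\tau},\qquad
\tau=\Wr(u_1,\dots,u_N)>0 . \label{crum}
\end{equation}
Put $P(E)=\prod_j(E+\lambda_j)$. Then $A^\dagger A=P(h)$ and
$AA^\dagger=P(h_N)$, so that, with $Q^-=(Q^+)^\dagger$,
\[
H=\begin{pmatrix}h^{(1)}&0\\0&h_N\end{pmatrix},\qquad
Q^+=\begin{pmatrix}0&0\\Aq_1^-&0\end{pmatrix},\qquad
\{Q^+,Q^-\}=HP(H).
\]
Let $\phi_1,\dots,\phi_N$ be the normalized deep states of $h_N$. The
operator
\begin{equation}
U=AP(h)^{-1/2},\qquad h_NU=Uh,
\end{equation}
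is an isometry onto their orthogonal complement, and $Uq_1^-$ is the
normalized supercharge. The question is whether $U$ acts locally at low
energy, that is, on the range of the spectral projection $\Pi_\Lambda$ of
$h$ for $[0,\Lambda]$.

For $N=1$, Andrianov, Cannata and Ioffe \cite{ACI} argued from solvable
examples and a formal expansion that $A/\kappa_1$ tends to a sign function
$\epsilon(x)$ and that $h_1$ tends to $\epsilon h\epsilon$. The closest
rigorous result known to us is due to Golovaty and Hryniv \cite{GH}, who
find the norm resolvent limit of $-\partial^2+\kappa^2\Phi(\kappa x)$ for a
fixed short-range profile $\Phi$. It confirms the limit of the Hamiltonian
when $V=0$ and a fixed chain is rescaled. The limits $N\to\infty$ in
\cite{GKZ} concern bounded sequences $\kappa_j$.

Here $N$ and all the parameters of the chain may vary. We write
\[
S_n=\sum_{j=1}^N\kappa_j^{-n},\qquad \delta=S_3^{1/3}\ge\kappa_1^{-1}.
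\]
By a \emph{point transformation} we mean a unitary operator
$\psi\mapsto g\cdot(\psi\circ Z)$, where $Z$ is a monotone, locally
absolutely continuous bijection of the line and $|g|^2=|Z'|$. We shall
construct a point transformation $J$ with
\begin{equation}
\|(U-J)\Pi_\Lambda\|\le C(1+\Lambda)^{3/4}S_3^{1/2}, \label{main}
\end{equation}
where $C$ depends only on the background $V$.

The method is to regard $A$ as an average of isospectral chains. For
$\sigma\in\{+1,-1\}^N$ replace each $u_j$ in (\ref{crum}) by
$u_j^{\sigma_j}$. This gives $A_\sigma$, $\tau_\sigma$ and
$h_\sigma=-\partial^2+V_\sigma\ge0$. By the sign rule above,
$\tau_\sigma>0$. Since $\tau=\sum_\sigma\tau_\sigma$, the weights
$\tau_\sigma(x)/\tau(x)$ form a probability distribution. We denote its
average by $\av{\,\cdot\,}$.

Several of the ideas involved are known in other settings. Soliton tau
functions are read as partition functions in \cite{LS}. An isospectral step
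is a Miwa shift of the KdV times \cite{Miwa}. The contraction of space by
solitons is familiar in soliton gases; see \cite{gas} and, for rigorous
results on soliton positions, \cite{Doyon}. Lemma \ref{Lbound} combines the
trace formulas of \cite{GS} with generalized reflection coefficients
\cite{Remling}, whose moments were used by Kotani \cite{Kotani} in
constructing the KdV flow. What we add is the estimate (\ref{main}), its
consequences and its converse.

\section{Examples}

The examples show the optimal rates, the failure of the sign function, and
the failure of all point transformations.

\medskip
EXAMPLE 1. \emph{One level.}

For $N=1$ the limit of \cite{ACI} has a short proof, valid for any smooth
$V\ge-m$, even one unbounded above. Let $\mu=\sqrt{\lambda_1-m}>0$. At the
energy $-\lambda_1$ we have $\pm w^\pm\ge\mu$. Put $a^\pm=w^\pm-\partial$.
For a normalized $\psi\in C_0^\infty$ with $k^2=(\psi,(h+m)\psi)$,
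\[
\|(a^\pm\mp\mu)\psi\|^2=k^2+2\mu^2\mp2\mu\int w^\pm|\psi|^2\le k^2 .
\]
Now $A=na^++(1-n)a^-$ with $n=u_1^+/u_1$. Moreover $2n-1=\tanh\zeta$, where
$\zeta=\frac12\ln(u_1^+/u_1^-)$ has slope at least $\mu$. With
$\epsilon=\sgn\zeta$ this gives
$\|2n-1-\epsilon\|^2\le2(2\ln2-1)/\mu<1/\mu$. Since $\sup|\psi|^2\le k$,
\begin{equation}
\|(A/\mu-\epsilon)\psi\|\le\sqrt{k/\mu}+\sqrt2\,k/\mu . \label{one}
\end{equation}

To obtain lower bounds, take $V=0$ and $u_1=\cosh\kappa x$, so that
$U=(\tanh\kappa x-\partial/\kappa)(1-\partial^2/\kappa^2)^{-1/2}$. Let
$\psi_1$ have Fourier transform in $C_0^\infty(-1,1)$, with $\psi_1(0)=1$,
and let $\psi_2=x\psi_1$. At $x=s/\kappa$, $|s|\le3$,
\[
U\psi_1=\tanh s+O(\kappa^{-1}),\qquad
\kappa\,U\psi_2=s\tanh s-1+O(\kappa^{-1}).
\]
The first formula shows that $\|(U-\epsilon)\Pi_1\|\ge c\kappa^{-1/2}$ for
every sign function, when $\kappa$ is large.

The product of the two leading terms has the signs $+,-,+$ on the
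$s$-intervals $[-1,-\frac12]$, $[\frac12,1]$, $[2,3]$. For a point
transformation $J'$ we have $J'\psi_2\,\overline{J'\psi_1}=Z|J'\psi_1|^2$.
As $Z$ is monotone, on one of the three intervals it nowhere has the
required strict sign. On that interval
$|(U-J')\psi_1|+\kappa|(U-J')\psi_2|\ge c$. Hence, for large $\kappa$,
\begin{equation}
\|(U-J')\Pi_1\|\ge c\,\kappa^{-3/2}=c\,S_3^{1/2}
\quad\mbox{for every point transformation }J'.
\end{equation}
So the power of $S_3$ in (\ref{main}) cannot be raised.

\medskip
EXAMPLE 2. \emph{Many levels in a bounded region.}

Take $V=0$, $\kappa_j=N+j$ and $|u_j^\pm|=e^{\pm\kappa_jx}$, and let
$N\to\infty$. All shifts become infinite and $S_2\to0$. The rescaled
anticommutator $H\prod_j(1+H/\lambda_j)$ thus tends to $H$ at bounded
energy, as in \cite{ACI}. However, $S_1\to\ln2$, and the transmission
coefficient is
\[
\prod_j\frac{p+i\kappa_j}{p-i\kappa_j}=(-1)^Ne^{-2ip\ln2}+o(1).
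\]
No sign function produces this phase.

The effect does not come from states escaping to infinity. Indeed,
$\tau_\sigma=e^{x\sum\sigma_j\kappa_j}
\prod_{i<j}|\sigma_i\kappa_i-\sigma_j\kappa_j|$, and flipping $\sigma_j$
changes the last product by at most the factor
\[
\prod_{i\ne j}\frac{\kappa_i+\kappa_j}{|\kappa_i-\kappa_j|}
\le\frac{(4N)^{N-1}}{(j-1)!\,(N-j)!}\le(8e)^N .
\]
At $x=\pm2$ the event $\sigma_j=\mp1$ therefore has probability at most
$(8/e^3)^N$. By Lemma \ref{Lav} below, every $\phi_j^2$ has exponentially
small mass outside $[-2,2]$. Theorem \ref{T1} will show that $J$ acts
through a coordinate which tends to $x\mp\ln2$ for $\pm x\ge2$. A length
$2\ln2$ is removed from the line.

\medskip
EXAMPLE 3. \emph{Deformation of the background.}

Take $W_1=-2\tanh x$. Then $V=4-6/\cosh^2x$ is the Crum transform of the
constant $4$ by $\cosh x$ and $\sinh2x$, and has bound states at $E=0$ and
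$E=3$. Let $\kappa_1\ge2$ and $\mu_j=\sqrt{\lambda_j+4}$.

The chain with all $\sigma_j=+1$ appends the functions $e^{\mu_jx}$ to the
Wronskian. Applying $\prod_j(\mu_j-\partial)$ first, we see that $V_\sigma$
is the transform of $4$ by $\cosh\theta_1$ and $\sinh\theta_2$, where
\[
\theta_l=l(x-s_l),\qquad
s_l=\frac1l\sum_j\operatorname{artanh}\frac l{\mu_j},\qquad
s_2-s_1\ge\sum_j\mu_j^{-3}\ge2^{-3/2}S_3 .
\]
The Wronskian of these two functions is
$D=2\cosh\theta_1\cosh\theta_2-\sinh\theta_1\sinh\theta_2$. The normalized
bound states are $\chi_0=\sqrt3\cosh\theta_1/D$ and
$\chi_3=\sqrt{3/2}\,\sinh\theta_2/D$; the constants follow from
(\ref{nj}). Since $\chi_0\chi_3=D'/(\sqrt2D^2)$,
\begin{equation}
\int|\chi_0\chi_3|\,dx=\frac1{\sqrt2\cosh(s_2-s_1)} . \label{overlap}
\end{equation}
For $h$ itself this overlap is $1/\sqrt2$, and point transformations
preserve it.

When the normalizations of the $u_j^-$ tend to zero, the eigenfunctions of
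$h_N$ at $E=0,3$ tend to $\chi_0,\chi_3$ pointwise. They converge in $L^2$
too, because all have norm one. So $h_N$ can have overlap as close to
(\ref{overlap}) as we wish. On the other hand, norm resolvent closeness
forces closeness of isolated simple eigenfunctions, up to a phase.
Consequently, whenever $S_3\not\to0$, the positions can be chosen so that
$\|(h_N-i)^{-1}-J'(h-i)^{-1}J'^{-1}\|$ does not tend to zero for any
sequence of point transformations $J'$.

\section{General Case}

The boundary values of $w^\pm$ at $E+i0$ define, for almost every $E$, the
modulus of the reflection coefficient of $h$:
\[
|R(E)|=\frac{|w^+-\overline{w^-}|}{|w^+-w^-|}\le1 .
\]
It is unchanged when $w^+$ and $w^-$ undergo the same real M\"obius map. In
particular it does not depend on $x$. We assume that
\begin{equation}
M=\int_0^\infty(1+E)\,|R(E)|\,dE<\infty . \label{M}
\end{equation}
This holds when $W_1'$ is a Schwartz function, because the reflection
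coefficient then decays faster than any power. All the solvable examples of
\cite{ACI} are of this kind. It also holds for smooth periodic $W_1$,
because $R$ vanishes on the bands and the gaps shrink faster than any
power. From now on $C$, $c>0$ and the constants in $O(\cdot)$ depend only
on $M$.

For any solution of $h\psi=E\psi$ with complex $|E|<\lambda_1$, write
\[
\tilde\psi=P(E)^{-1/2}A\psi,\qquad \psi_\sigma=P(E)^{-1/2}A_\sigma\psi .
\]
Put $k_0=\sqrt{2M+1}$, suppose $\kappa_1>k_0$, and let $v$ be the Weyl
solution $v^+$ of $h$ at $-k_0^2$. Define
\begin{equation}
\int_{-\infty}^{Y(x)}v^2=\int_{-\infty}^x\tilde v^2,\qquad
f(x)=\frac{\tilde v(x)}{v(Y(x))},\qquad (J\psi)(x)=f(x)\,\psi(Y(x)).
\label{J}
\end{equation}
Neither $v$ nor $\tilde v$ is square integrable at $+\infty$. By Sturm's
oscillation theorem $\tilde v$ has exactly $N$ zeros. Hence $Y$ is an
increasing bijection, $Y'=f^2$, and $J$ is a point transformation.

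\begin{theorem}\label{T1}
Assume (\ref{M}). There is $\delta_0>0$, depending only on $M$, such that
for every $N$, every chain with $\delta\le\delta_0$ and every
$\Lambda\ge0$,
\begin{align}
\|(U-J)\Pi_\Lambda\|&\le C(1+\Lambda)^{3/4}S_3^{1/2},\label{t1}\\
\|(h_N-i)^{-1}-J(h-i)^{-1}J^{-1}\|&\le CS_3^{1/2}.\label{t2}
\end{align}
The new coordinate satisfies $0\le Y'\le1+C\delta^2$ and, uniformly in $x$,
\begin{equation}
Y(x)=x-\sum_{j=1}^N\frac1{\kappa_j}
\Big(2\int_{-\infty}^x\phi_j^2-1\Big)+O(\delta^2). \label{t3}
\end{equation}
The function $\epsilon=\sgn f$ has $N$ jumps, and
\begin{equation}
\|(U-\epsilon)\Pi_\Lambda\|\le C(1+\Lambda)^{1/4}S_1^{1/2}. \label{t4}
\end{equation}
\end{theorem}

We first derive exact averaging formulas. We then show that each
isospectral chain is nearly a translation, and that the length of this
translation hardly fluctuates.

One step of a chain acts on solutions at energy $E$ by
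\begin{equation}
\begin{pmatrix}a\psi\\(a\psi)'\end{pmatrix}=
\begin{pmatrix}w&-1\\ \lambda+E-w^2&w\end{pmatrix}
\begin{pmatrix}\psi\\ \psi'\end{pmatrix}. \label{step}
\end{equation}
The determinant is $\lambda+E$. Thus $\psi\mapsto\tilde\psi$ and
$\psi\mapsto\psi_\sigma$ preserve Wronskians at equal energies. For
solutions at energies $E,E'$ we shall also use
$\Wr(\psi,\chi)'=(E-E')\psi\chi$.

\begin{lemma}\label{Lav}
For solutions $\psi,\chi$ at any two energies of modulus less than
$\lambda_1$,
\begin{equation}
\tilde\psi(x)=\av{\psi_\sigma(x)},\qquad
\Wr(\tilde\psi,\tilde\chi)(x)=\av{\Wr(\psi_\sigma,\chi_\sigma)(x)}.
\label{av}
\end{equation}
The probability $n_j(x)$ of the event $\sigma_j=+1$ equals
$\int_{-\infty}^x\phi_j^2$.
\end{lemma}

\begin{proof}
Both $\tau A\psi$ and
$\tau\Wr(A\psi,A\chi)=\Wr(u_1,\dots,u_N,\psi,\chi)$ are linear in each
$u_j$. This proves (\ref{av}).

Let $\tau_j^+$ be $\tau$ with $u_j$ replaced by $u_j^+$, so that
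$n_j=\tau_j^+/\tau$. Let $\tau_j^0$ be $\tau$ with $u_j$ omitted. Jacobi's
identity gives
$\Wr(\tau,\tau_j^+)=\tau_j^0\Wr(u_j,u_j^+,(u_i)_{i\ne j})$. The monic
operator annihilating $u_j$ and $u_j^+$ is $-(h+\lambda_j)$, and it
multiplies $u_i$ by $\lambda_i-\lambda_j$. Therefore
\begin{equation}
n_j'=\Wr(u_j,u_j^+)\prod_{i\ne j}(\lambda_i-\lambda_j)\;(\tau_j^0/\tau)^2 .
\label{nj}
\end{equation}
If $\sigma$ and $\sigma'$ differ only in $\sigma_j=+1=-\sigma_j'$, then
$\tau_\sigma/\tau_{\sigma'}$ is a ratio $v^+/v^-$ of Weyl solutions for the
isospectral chain on the other $N-1$ indices. This ratio increases from $0$
to $\infty$, so $n_j(-\infty)=0$ and $n_j(+\infty)=1$. By Crum's theorem
$\tau_j^0/\tau$ solves $h_N\phi=-\lambda_j\phi$. Hence $n_j'=\phi_j^2$.
\end{proof}

\begin{lemma}\label{Lbound}
Every potential in an isospectral chain, including the initial and
intermediate ones, satisfies $|V_\sigma|\le M$ and
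$|V_\sigma'|+|V_\sigma''|\le C$.
\end{lemma}

\begin{proof}
The matrix (\ref{step}) is real for real $E$, so all these potentials have
the same $|R|$. Let $G=1/(w^+-w^-)$ be the diagonal Green function of one
of them, and put $\xi(E)=\pi^{-1}\arg G(x,E+i0)\in[0,1]$. Then
\[
|1-2\xi|\le|\cos\pi\xi|=\frac{|\Re(w^+-w^-)|}{|w^+-w^-|}\le|R| .
\]
The exponential Herglotz representation of $G$ and its expansion for
$\kappa\to\infty$ read \cite{GS}
\[
\ln\big(2\kappa G(x,-\kappa^2)\big)
=\int_0^\infty\frac{\xi-\frac12}{E+\kappa^2}\,dE
=-\frac{V_\sigma}{2\kappa^2}+\frac{2V_\sigma^2-V_\sigma''}{8\kappa^4}
+o(\kappa^{-4}).
\]
By (\ref{M}) and dominated convergence,
$V_\sigma=\int_0^\infty(1-2\xi)\,dE$ and
$2V_\sigma^2-V_\sigma''=4\int_0^\infty E(1-2\xi)\,dE$. This bounds
$V_\sigma$ and $V_\sigma''$, and hence $V_\sigma'$.
\end{proof}

Let $k\ge k_0$. For these potentials, comparison with constant potentials
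gives
\begin{equation}
\tfrac12k\le\sqrt{k^2-M}\le\pm w^\pm\le\sqrt{k^2+M}\le2k
\qquad\mbox{at } E=-k^2. \label{wb}
\end{equation}
For a solution with $|E|\le k^2$ put $\vec\psi=(\psi,\psi'/k)^T$.
Gronwall's inequality gives
\begin{equation}
|\vec\psi(y')|\le e^{2k|y'-y|}\,|\vec\psi(y)| . \label{gron}
\end{equation}
Finally, introduce the random point and its mean,
\[
\eta=x-\sum_j\sigma_j/\kappa_j,\qquad \bar Y(x)=\av{\eta}.
\]

\begin{lemma}\label{Lshift}
If $k_0\le k\le1/(2\delta)$ and $|E|\le k^2$, then
\[
\vec\psi_\sigma(x)=\sigma_1\cdots\sigma_N\,L(E)\,\vec\psi(\eta),\qquad
\det L=1,\qquad \|L-1\|\le C(k\delta)^3 .
\]
The matrix $L$ depends on $\sigma$ and $x$, and is analytic in $E$.
\end{lemma}

\begin{proof}
Consider one step with $\sigma_j=+1$, acting on a potential which we again
call $V$. Put $\kappa=\kappa_j\ge2k$ and $t=1/\kappa$. By (\ref{wb}),
$w=\kappa+O(t)$ and $2w\ge\kappa$. A bounded solution of $z'+2wz=F$
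therefore obeys $\sup|z|\le t\sup|F|$. Applied to
\[
w''+2ww'=V',\qquad w'''+2ww''=V''-2w'^2,
\]
this gives $w',w''=O(t)$. The gluing condition and its derivative then give
\[
w=\kappa+\tfrac12tV+O(t^2),\qquad w'=\tfrac12tV'+O(t^2).
\]
Since $\lambda+E-w^2=E-V+w'$, the matrix (\ref{step}) divided by
$\sqrt{\lambda+E}$ equals
\[
\begin{pmatrix}1+\frac12t^2(V-E)&-t\\[1mm]
-t(V-E)+\frac12t^2V'&1+\frac12t^2(V-E)\end{pmatrix}
+t^3\begin{pmatrix}O(k^3)&O(k^2)\\O(k^4)&O(k^3)\end{pmatrix}.
\]
By Taylor's formula and Lemma \ref{Lbound}, the transfer matrix from $x$ to
$x-t$ has the same expansion. In the variables $\vec\psi$ its inverse is
bounded, by (\ref{gron}). So the normalized step takes $\vec\psi(x-t)$ to
the new vector at $x$ by a unimodular matrix $1+O(k^3t^3)$.

For $\sigma_j=-1$, reflection gives the same statement with $x+t$ and an
overall minus sign. Multiplying the $N$ matrices, we get
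$\|L-1\|\le\exp(Ck^3S_3)-1$.
\end{proof}

Fix $K=c_0/\delta$, with $c_0\le\frac12$ so small that $\|L-1\|\le\frac12$
for $k=K$. We take $\delta_0\le1$ so small that $K\ge16k_0$.

\begin{lemma}\label{Lconc}
For all $x$ we have $\av{\exp(K|\eta-\bar Y(x)|)}\le C$.
\end{lemma}

\begin{proof}
Let $v^\pm$ be the Weyl solutions of $h$ at $-K^2$ and put
$\omega=\Wr(v^-,v^+)$. By (\ref{wb}), $0<\omega\le4Kv^+v^-$ at every point.

Apply the second formula in (\ref{av}) to Weyl solutions at two nearby
energies, divide by $E-E'$, and let $E'\to E=-K^2$. Using (\ref{wb}) and
Lemma \ref{Lshift}, we find
\[
\int_{-\infty}^x(\tilde v^+)^2=\av{\int_{-\infty}^x(v^+_\sigma)^2}
\ge\frac{\av{v_\sigma^+(x)^2}}{4K}\ge\frac cK\av{v^+(\eta)^2}.
\]
The same holds for $v^-$ on $(x,\infty)$.

The kernel of $(h_N+K^2)^{-1}$ at $s<x<s'$ is
$\tilde v^+(s)\tilde v^-(s')/\omega$. Since $K\le\kappa_1/2$, this
resolvent has norm at most $K^{-2}$. Its rank-one off-diagonal block obeys
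the same bound, that is,
\[
\int_{-\infty}^x(\tilde v^+)^2\int_x^\infty(\tilde v^-)^2\le\omega^2K^{-4}.
\]
So, with $\eta'$ an independent copy of $\eta$, we have
$\av{v^+(\eta)^2v^-(\eta')^2}\le C\omega^2K^{-2}$. For $\eta\ge\eta'$,
(\ref{wb}) gives
$v^+(\eta)v^-(\eta')\ge e^{K(\eta-\eta')/2}\,\omega/(4K)$. By symmetry
$\av{e^{K|\eta-\eta'|}}\le C$. Jensen's inequality in $\eta'$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $k_0\le k\le K/8$. Lemma \ref{Lconc} implies
\begin{equation}
\av{|\eta-y|^ne^{4k|\eta-y|}}\le C\delta^n
\qquad(0\le n\le3,\ |y-\bar Y(x)|\le\delta). \label{mom}
\end{equation}

\emph{Step 1: the coordinate.} Let $\psi,\chi$ be solutions at energies
$E,E'$ of modulus at most $k^2$. Lemmas \ref{Lav} and \ref{Lshift} give
\begin{gather}
\Wr(\tilde\psi,\tilde\chi)(x)=\av{\Wr(\psi,\chi)(\eta)}
+(E-E')\,r_{\psi\chi}(x),\label{wr}\\
r_{\psi\chi}(x)=k\av{\det\Big(L(E)\vec\psi(\eta),\,
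\frac{L(E')-L(E)}{E-E'}\,\vec\chi(\eta)\Big)}.\nonumber
\end{gather}
Lemma \ref{Lshift} with $2k$ in place of $k$ and Cauchy's inequality show
that $\|\partial_EL\|\le Ck\delta^3$ for $|E|\le k^2$. By (\ref{gron}) and
(\ref{mom}),
\begin{equation}
|r_{\psi\chi}(x)|\le Ck^2\delta^3\,|\vec\psi(y)|\,|\vec\chi(y)|
\qquad(|y-\bar Y(x)|\le\delta). \label{r}
\end{equation}
Differentiating (\ref{wr}), we obtain
\begin{equation}
\tilde\psi\tilde\chi=\frac d{dx}
\Big[\av{\int_0^\eta\psi\chi}+r_{\psi\chi}\Big]. \label{prod}
\end{equation}
These formulas extend to $E=E'$ by continuity.

Take $\psi=\chi=v$, $k=k_0$ and $F(y)=\int_{-\infty}^yv^2$. Integrate
(\ref{prod}) from $-\infty$ and expand around $\bar Y$. The linear term has
zero mean, so
\begin{equation}
F(Y)=\av{F(\eta)}+r_{vv}=F(\bar Y)+O(\delta^2)\,v(\bar Y)^2 . \label{FY}
\end{equation}
Since $k_0\le F'/F\le4k_0$, it follows that $Y=\bar Y+O(\delta^2)$ for
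small $\delta_0$. By Lemma \ref{Lav} this is (\ref{t3}). In the same way,
\[
|\tilde v(x)|\le\av{|v_\sigma(x)|}\le(1+C\delta^3)\av{v(\eta)}
\le(1+C\delta^2)\,v(Y),
\]
which is the bound on $Y'=f^2$. Decreasing $\delta_0$, we may use $y=Y(x)$
in (\ref{mom}) and (\ref{r}).

\emph{Step 2: a local estimate.} We now regard everything as a function of
$y=Y(x)$, with primes denoting $d/dy$. Put
\[
\hat\psi=J^{-1}\tilde\psi,\quad
\rho_{\psi\chi}=\av{\int_y^\eta\psi\chi}+r_{\psi\chi},\quad
d=\av{\eta-y},\quad b=\tfrac12\av{(\eta-y)^2}\le C\delta^2 .
\]
The function $\hat\psi$ is locally square integrable, and $\hat v=v$.
Equations (\ref{wr}) and (\ref{prod}) become
\begin{equation}
\Wr(\tilde\psi,\tilde\chi)(x)=\Wr(\psi,\chi)(y)+(E-E')\rho_{\psi\chi},
\qquad \hat\psi\hat\chi=\psi\chi+\rho_{\psi\chi}', \label{rho}
\end{equation}
with $\rho_{\psi\chi}$ locally absolutely continuous.

By Taylor's formula,
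$\rho_{\psi\chi}=d\,\psi\chi+b(\psi\chi)'
+O(k^2\delta^3)|\vec\psi||\vec\chi|$. The first equality in (\ref{FY}) says
that $\rho_{vv}=0$, so $d=-2bv'/v+O(\delta^3)$. Hence
\begin{equation}
\rho_{\psi\chi}=b\,v^2\,(\psi\chi/v^2)'
+O(k^2\delta^3)\,|\vec\psi|\,|\vec\chi| . \label{exp}
\end{equation}

Let $I=[y_0,y_0+1/k]$ and normalize $v(y_0)=|\vec\psi(y_0)|=1$. On $I$ the
ratio $g=\psi/v$ satisfies $|g|\le C$ and $|g'|\le Ck$. By (\ref{rho}),
\[
|\hat\psi-\psi|^2=\rho_{\psi\bar\psi}'-2\Re\big(\bar g\,\rho_{v\psi}'\big).
\]
Integrate over $I$, the last term by parts. In the boundary term
$\rho_{\psi\bar\psi}-2\Re(\bar g\rho_{v\psi})$ the contributions of $b$
cancel, by (\ref{exp}). What remains is
\begin{equation}
\int_I|\hat\psi-\psi|^2=2\int_Ib\,v^2|g'|^2+O(k^2\delta^3)
\le Ck^2\Big(\delta^3+\int_Ib\Big). \label{loc}
\end{equation}

\emph{Step 3: the integral of $b$.} Pointwise we know only that
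$b=O(\delta^2)$. We claim that $\int_Ib\le C\delta^3$ for $k=2k_0$.

Let $\psi_1=v$. Let $\psi_2$ be the solution at the same energy $-k_0^2$
with $\psi_2(y_0)=0$, $\psi_2'(y_0)=1$. Let $\psi_3$ be the increasing Weyl
solution at $-k_0^2-1$ with $\psi_3(y_0)=1$. Write
$\omega_{ij}=\Wr(\psi_i,\psi_j)$, $\rho_{ij}=\rho_{\psi_i\psi_j}$ and
$g_i=\psi_i/v$. Then
\[
\omega_{12}=v^2g_2'=1,\qquad \omega_{13}=v^2g_3',\qquad
\omega_{13}'=v\psi_3\ge1\ \mbox{ on } I .
\]
Any three functions satisfy
$\psi_1\omega_{23}-\psi_2\omega_{13}+\psi_3\omega_{12}=0$. Write this
identity for the $\tilde\psi_i$, divide by $f$ and use (\ref{rho}):
\[
v(\omega_{23}+\rho_{23})
-\Big(\psi_2+\frac{\rho_{12}'}v\Big)(\omega_{13}+\rho_{13})
+\psi_3+\frac{\rho_{13}'}v=0 .
\]
Subtract the identity for the $\psi_i$ and multiply by $v$. The result is
\begin{equation}
v^2(\rho_{23}-g_2\rho_{13})+v\psi_3\rho_{12}
=\rho_{12}'\rho_{13}-(\rho_{13}-\omega_{13}\rho_{12})' . \label{pl}
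\end{equation}
By (\ref{exp}), the left side equals $2bv\psi_3+O(\delta^3)$. For the same
reason $\rho_{13}-\omega_{13}\rho_{12}=O(\delta^3)$ and
$\rho_{13}=O(\delta^2)$. Finally, $\rho_{12}'=v(\hat\psi_2-\psi_2)$, so
(\ref{loc}) with $b\le C\delta^2$ gives $\int_I|\rho_{12}'|\le C\delta$.
Integration of (\ref{pl}) over $I$ proves the claim.

Since $b\ge0$, the claim also holds on shorter intervals. Thus for
$2k_0\le k\le K/8$, $|E|\le k^2$ and every $y_0$,
\begin{equation}
\|\hat\psi-\psi\|_{L^2(y_0,\,y_0+1/k)}\le Ck\,\delta^{3/2}\,|\vec\psi(y_0)| .
\label{loc2}
\end{equation}

\emph{Step 4: wave packets.} Given $\Lambda$, put
$k^2=\max(2\Lambda,4k_0^2)$. If $k>K/8$, then (\ref{t1}) follows from
$\|U-J\|\le2$. Otherwise consider the linear map
$\vec\psi(y_0)\mapsto(\hat\psi-\psi)|_I$ from $\mathbb C^2$ to $L^2(I)$. It
is analytic in $E$ for $|E|<\lambda_1$; write it as $\sum_nT_nE^n$. By
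(\ref{loc2}) and Cauchy's inequality,
$\|T_n\|\le Ck\delta^{3/2}k^{-2n}$, uniformly in $y_0$.

Let $\varphi=\Pi_\Lambda\varphi$. The eigenfunction expansion theorem gives
$\varphi=\int_{[0,\Lambda]}\psi_E\,d\nu(E)$, where $\nu$ is a finite
measure and the solutions $\psi_E$ have $\nu$-integrable Cauchy data.
Functions of $h$ and differential operators act under the integral, so
$U\varphi=\int\tilde\psi_E\,d\nu$. With $\varphi_n=h^n\varphi$ we obtain
\[
(J^{-1}U\varphi-\varphi)|_I=\sum_nT_n\,\vec\varphi_n(y_0).
\]
Here $\|\varphi_n\|\le\Lambda^n\|\varphi\|$ and
$\|\varphi_n'\|^2\le(\Lambda+M)\|\varphi_n\|^2\le k^2\|\varphi_n\|^2$. Take
the norm in $L^2(I)$ and then the $L^2$ norm in $y_0$. Minkowski's
inequality gives
\[
k^{-1/2}\,\|J^{-1}U\varphi-\varphi\|
\le Ck\,\delta^{3/2}\sum_n2^{-n}\,\|\varphi\| ,
\]
which is (\ref{t1}).

\emph{Step 5: the resolvent and the sign function.} Summing (\ref{t1}) over
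dyadic energy intervals gives
$\|(U-J)(h\pm i)^{-1}\|\le CS_3^{1/2}\sum_n2^{-n/4}$. The operator
$(h_N-i)^{-1}$ differs from $U(h-i)^{-1}U^\dagger$ only on the deep states,
and there by at most $\lambda_1^{-1}\le\delta^2$. This proves (\ref{t2}).

For (\ref{t4}) keep the same $k$ and $\varphi$. We may assume $kS_1\le1$,
since otherwise the bound is trivial. By (\ref{t3}) and $\delta\le S_1$, we
have $|Y-x|\le CS_1$, so
$\|\varphi\circ Y-\varphi\|\le CS_1\|\varphi'\|$. From
$|f|\le1+C\delta^2$ we get $(1-|f|)^2\le1-Y'+C\delta^2$. The integral of
$(1-|f|)^2$ over a unit interval is therefore at most $CS_1$. Consequently
\[
\|(1-|f|)\varphi\|^2\le CS_1\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|\varphi|^2
\le CS_1\big(\|\varphi\|^2+2\|\varphi\|\|\varphi'\|\big).
\]
Together these bounds give $\|(J-\epsilon)\Pi_\Lambda\|\le C\sqrt{kS_1}$.
Since $(k\delta)^{3/2}\le\sqrt{kS_1}$, (\ref{t4}) follows from (\ref{t1}).
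\end{proof}

We turn to the converse. Unlike Example 3, it holds for every choice of the
positions.

\begin{theorem}\label{T2}
Suppose $V(x)\to V_+$ as $x\to+\infty$. Let $k>0$ and
$\Lambda=V_++k^2\le\lambda_1$. There is an absolute constant $c>0$ such
that, for every point transformation $J'$ and every function $\epsilon'$ of
modulus one,
\[
\|(U-J')\Pi_\Lambda\|\ge c\min(1,k^3S_3),\qquad
\|(U-\epsilon')\Pi_\Lambda\|\ge c\min(1,kS_1).
\]
\end{theorem}

\begin{proof}
Since $h\ge0$, we have $V_+\ge0$. Put $\mu_j=\sqrt{\lambda_j+V_+}$ and
$\Sigma_n=\sum_j\mu_j^{-n}\ge2^{-n/2}S_n$. If $V_{j-1}\to V_+$, then $w_j$,
being the logarithmic derivative of a solution that grows at $+\infty$,
tends to $\mu_j$. Then $w_j'\to0$ and $V_j\to V_+$, so this holds for all
$j$.

Now move the origin to $+\infty$. Each $h_j$ tends to $p^2+V_+$ in the
strong resolvent sense, where $p=-i\partial$. The isometries
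$a_j(h_{j-1}+\lambda_j)^{-1/2}$, whose product is $U$, tend weakly to the
unitary operators $(\mu_j-ip)/|\mu_j-ip|$, and hence strongly. So the
translates of $U$ tend strongly to
\[
U_\infty=e^{-i\theta(p)},\qquad\theta(p)=\sum_j\arctan(p/\mu_j),
\]
and those of $\Pi_\Lambda$ tend strongly to the projection onto $|p|\le k$.

Fix a real normalized $\beta\in C_0^\infty(0,\frac14)$. Let $\psi_1$ have
Fourier transform $k^{-1/2}\beta(p/k)$, let $\psi_2=e^{3ikx/4}\psi_1$, and
put $\varphi_i=U_\infty\psi_i$. A point transformation sends functions of
equal modulus to functions of equal modulus. Applying this to distant
translates of $\psi_1$ and $\psi_2$, we get
\[
\big\||\varphi_1|-|\varphi_2|\big\|\le2\varepsilon,\qquad
\varepsilon=\|(U-J')\Pi_\Lambda\| .
\]
The mean position $X_i$ of $\varphi_i$ is the mean of $\theta'(p)$ in the
state $\psi_i$. For $|p|\le k$,
\[
\tfrac12\Sigma_3p^2\le\Sigma_1-\theta'(p)
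=\sum_j\frac{p^2}{\mu_j(\mu_j^2+p^2)}\le\Sigma_3p^2 .
\]
Hence $X_1-X_2\ge\frac7{32}\Sigma_3k^2$ and
$\|(x-\Sigma_1)\varphi_i\|\le\|\beta'\|/k+\Sigma_3k^2$. By the Schwarz
inequality,
\[
\tfrac7{32}\Sigma_3k^2\le
\int(x-\Sigma_1)\big(|\varphi_1|^2-|\varphi_2|^2\big)\,dx
\le4\varepsilon\big(\|\beta'\|/k+\Sigma_3k^2\big).
\]
This is the first bound.

For the second, note that
$\big\||\varphi_1|-|\psi_1|\big\|\le\|(U-\epsilon')\Pi_\Lambda\|$. The mean
positions of $\varphi_1$ and $\psi_1$ differ by at least $\Sigma_1/2$, and
$\|x\varphi_1\|+\|x\psi_1\|\le2\|\beta'\|/k+\Sigma_1$. The same Schwarz
inequality finishes the proof.
\end{proof}

\begin{corollary}
Let $V$ satisfy (\ref{M}) and have a limit at $+\infty$. Consider any
sequence of chains with $\lambda_1\to\infty$, and let convergence mean norm
convergence on every energy window $[0,\Lambda]$. Then:
\begin{itemize}
\item[(a)] $U$ is asymptotic to a sign function if and only if $S_1\to0$;
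\item[(b)] the rescaled anticommutator $H\prod_j(1+H/\lambda_j)$ is
asymptotic to $H$ if and only if $S_2\to0$;
\item[(c)] $U$ is asymptotic to a point transformation if and only if
$S_3\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (c) combine the two theorems. Part (b) follows from
$1+ES_2\le\prod_j(1+E/\lambda_j)\le e^{ES_2}$ for $E\ge0$.
\end{proof}

In \cite{ACI} the charge is rescaled by a constant, which corresponds (up
to sign) to $\tilde q^-=Aq_1^-/\prod_j\kappa_j$. Let $\Pi^{(1)}_\Lambda$ be
the spectral projection of $h^{(1)}$ for $[0,\Lambda]$. The operator
$q_1^-$ maps its range into that of $\Pi_\Lambda$, with norm at most
$\sqrt\Lambda$. Since $\tilde q^-=U\prod_j(1+h/\lambda_j)^{1/2}q_1^-$,
Theorem \ref{T1} gives
\begin{equation}
\|(\tilde q^--Jq_1^-)\Pi^{(1)}_\Lambda\|\le\sqrt\Lambda\,
\Big[C(1+\Lambda)^{3/4}S_3^{1/2}+e^{\Lambda S_2/2}-1\Big].
\end{equation}

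\section{Conclusions}

At low energy a deep level $-\kappa_j^2$ has two effects. It inserts one
node into the wave functions, and it removes a length $2/\kappa_j$ from the
line, distributed with the density $\phi_j^2$. By Theorem \ref{T1} the
removed lengths add up, however many deep states there are and however
strongly they overlap, provided $S_3$ is small. Because $U$ intertwines the
two evolutions exactly, the description holds for all times:
\[
\sup_t\|(e^{-ith_N}J-Je^{-ith})\Pi_\Lambda\|\le2\|(U-J)\Pi_\Lambda\| .
\]
Even for one level, the change of coordinate improves the error from
$\lambda^{-1/4}$ to $\lambda^{-3/4}$. Both rates are optimal by Example 1.

For the toy models proposed in \cite{ACI}, a large gap alone does not
guarantee decoupling. If there are $N$ levels of comparable depth
$\lambda$, the three conditions of the Corollary become
\[
N\ll\lambda^{1/2},\qquad N\ll\lambda,\qquad N\ll\lambda^{3/2}.
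\]
By Theorems \ref{T1} and \ref{T2}, the normalized charge has a local
first-order description up to energies of order
$S_3^{-2/3}\sim\lambda/N^{2/3}$, and $U$ is no longer close to a point
transformation at that scale. This scale can lie far below the gap.

Two cases remain open. For backgrounds which are unbounded or violate
(\ref{M}), our only upper bound is the one-level estimate (\ref{one}). When
$S_3$ tends to a positive constant, Example 3 and \cite{Miwa} suggest that
the background is locally deformed by the KdV flow, but we have not proved
this in general.

\end{document}
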